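\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathcal{D}_t^{\alpha}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pu}{\mathcal{P}}

\title[A short proof of H\"older regularity]{A short proof of H\"older regularity for
parabolic equations with a generalized Marchaud derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Allen's H\"older estimate for nondivergence nonlocal parabolic
equations with a generalized Marchaud derivative, uniformly as the order of that derivative
tends to one. The proof consists of two maximum principle arguments and needs no symmetry of
the time kernel. For viscosity solutions, both the original argument and ours require a
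comparison principle for the time operator. We prove this principle under a continuity
condition, and show by example that the estimate fails for arbitrary kernels.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{e:main}
 \int_{-\infty}^t [u(x,t)-u(x,s)]\K(t,s)\,ds
 -\sup_i\inf_j\int_{\R^n}\delta_yu(x,t)K^{ij}(x,y,t)\,dy=f(x,t),
\end{equation}
where $\delta_yu(x,t)=u(x+y,t)+u(x-y,t)-2u(x,t)$. We write $\D u$ for the first term. All
kernels are Borel, and for some $0<\sigma<1$ and $0<\lambda\le\Lambda$,
\begin{equation}\label{e:space}
 K^{ij}(x,y,t)=K^{ij}(x,-y,t),\qquad
 \lambda|y|^{-n-2\sigma}\le K^{ij}(x,y,t)\le\Lambda|y|^{-n-2\sigma}.
\end{equation}
Our aim is a short proof of the interior H\"older estimate of Allen \cite{a18}.

Estimates that ask for no continuity of the coefficients in a nondivergence equation go back
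to Krylov and Safonov \cite{ks80}. For nonlocal elliptic equations, Silvestre \cite{s06}
found an elementary proof, and Caffarelli and Silvestre \cite{cs09} obtained constants that
remain bounded as $\sigma\to1$. Parabolic equations with an ordinary time derivative were
treated in \cite{s11,cd14,ss16}. Fractional time derivatives appear in models of plasma
transport \cite{dcl04}. For the Caputo derivative, H\"older estimates were proved by Allen,
Caffarelli and Vasseur \cite{acv16} in divergence form and by Allen \cite{a15} in
nondivergence form. For the variable kernels in \eqref{e:main} we know of no proof other
than that of \cite{a18}.

\subsection{The Marchaud Derivative}
Put $k(t,h)=\K(t,t-h)$ and $c_\alpha=\alpha/\Gamma(1-\alpha)$. The Marchaud derivative of
order $\alpha\in(0,1)$ has $k=c_\alpha h^{-1-\alpha}$. We assume that
\begin{equation}\label{e:time}
 \lambda c_\alpha h^{-1-\alpha}\le k(t,h)\le\Lambda c_\alpha h^{-1-\alpha}.
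\end{equation}
In \cite{a18} it is also assumed that
\begin{equation}\label{e:sym}
 \K(t,t-h)=\K(t+h,t).
\end{equation}

We shall not need \eqref{e:sym}, but another point requires care. Call $\K$
\emph{admissible} if it obeys the following comparison principle for functions of $t$ alone.
\begin{quote}
Let $a,b,g_1,g_2$ be continuous on $(-\infty,0]$, with $a,b$ constant on $(-\infty,-2]$.
If $\D a\le g_1$ and $\D b\ge g_2$ in the viscosity sense, then $g_2\le g_1$ at every
global maximum point of $a-b$.
\end{quote}
This is a special case of \cite[Lemma 3.3]{a18}, on which the proof in that paper depends.
The lemma is asserted there for all kernels, by a sup-convolution in $t$. That operation
moves the base point of the kernel, and so it requires some regularity of $\K$. We prove in
Lemma~\ref{l:comp} that $\K$ is admissible whenever, for some $H<\infty$,
\begin{equation}\label{e:cont}
 |k(t,h)-k(s,h)|\le H|t-s|^\alpha h^{-1-\alpha}.
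\end{equation}
This includes every kernel of the form $\K(t-s)$, however rough.

\subsection{Main Results}
Fix $\alpha_0>0$ and let $\alpha_0\le\alpha<1$. The first result is
\cite[Theorem 1.1]{a18}, in the precise form given in Theorem 4.11 of that paper. The
extremal operators $M_\alpha^\pm$ are defined in Section~\ref{s:visc}.

\begin{theorem}\label{t:ode}
Let $u$ be bounded on $(-\infty,0]$ and continuous on $(-1,0]$. Suppose that
$M_\alpha^-u\le F$ and $M_\alpha^+u\ge-F$ on $(-1,0]$ in the viscosity sense, with $F\ge0$.
Then
\[
 \|u\|_{C^{0,\beta}([-1/2,0])}\le C(\|u\|_{L^\infty}+F),
\]
where $\beta\in(0,1)$ and $C$ depend only on $\alpha_0,\lambda,\Lambda$.
\end{theorem}

The second is the main estimate, \cite[Theorem 1.2]{a18}.

\begin{theorem}\label{t:main}
Assume \eqref{e:space} and \eqref{e:time}. Let $u$ be bounded on $\R^n\times(-\infty,0]$ and
a continuous viscosity solution of \eqref{e:main} in $B_2\times(-2,0]$. Suppose either that
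$\K$ is admissible or that $u$ is Lipschitz in $t$ in this cylinder. Then for
$(x,t),(y,s)\in B_1\times[-1,0]$,
\[
 |u(x,t)-u(y,s)|\le C(\|u\|_{L^\infty}+\sup|f|)
 \big(|x-y|^\kappa+|t-s|^{\kappa\alpha/(2\sigma)}\big),
\]
where $\kappa>0$ and $C$ depend only on $n,\sigma,\lambda,\Lambda,\alpha_0$.
\end{theorem}

In particular the constants are uniform as $\alpha\to1$, and involve neither $H$ nor a
Lipschitz constant of $u$. Compared with the printed statement, we have removed
\eqref{e:sym} and added the ``either/or'' hypothesis. Every kernel for which
\cite[Lemma 3.3]{a18} is valid is therefore covered. The added hypothesis cannot be deleted,
because the statement as printed is false.

\begin{theorem}\label{t:ex}
Let $n=1$. For suitable fixed $\alpha=2\sigma$, $\lambda$ and $\Lambda$ there is a sequence of
continuous functions, not equicontinuous at the origin, with the following property. Each
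satisfies $|u|\le2$ and is a viscosity solution in $B_2\times[-2,0]$ of a linear equation
\eqref{e:main} with $f$ continuous, $|f|\le2$, and kernels obeying
\eqref{e:space}--\eqref{e:sym}. If $\K$ may depend on $x$ and \eqref{e:sym} is dropped, the
solutions can be taken Lipschitz.
\end{theorem}

The last sentence also rules out such an estimate for the more general equation proposed in
\cite[(1.12)]{a18}.

The route in \cite{a18} passes through an ABP estimate, a covering lemma, an $L^\e$ estimate,
the solution and Lipschitz approximation of an auxiliary fractional differential equation,
divergence form theory, a compactness argument, and two iterations of oscillation lemmas. We
use none of these. We maximize one two-point function in time and one in space, and a single
explicit barrier connects them.

The two-point method is due to Ishii and Lions \cite{il90}. It was developed for nonlocal
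equations with continuous coefficients by Barles, Chasseigne and Imbert \cite{bci11}, and
applied to Caputo derivatives by Ley, Topp and Yangari \cite{lty19}. From \cite{s06} we take
the idea that the integral term gains a fixed amount at a contact point, while a small
exponent makes the losses small. Deducing regularity in time from regularity in space with a
barrier is classical \cite{g76}. The closest relative of Theorem~\ref{t:ex} that we know is
the counterexample of Jiang and Xu \cite{jx26} to integral ABP estimates, which also uses
oscillation at many scales.

\subsection{Notation}
\begin{itemize}
\item $r_+$ and $r_-$ are the positive and negative parts of $r$, so that $r=r_+-r_-$.
\item $c,C$ are positive constants that may change from line to line. In
Sections~\ref{s:visc} and \ref{s:ode}--\ref{s:holder} they depend only on
$n,\sigma,\lambda,\Lambda,\alpha_0$.
\item Numbered references to \cite{a18} follow the arXiv version.
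\end{itemize}

\subsection{Outline}
Section~\ref{s:visc} gives the definitions and localizes the problem, and
Section~\ref{s:comp} proves the comparison principle. Theorem~\ref{t:ode} is proved in
Section~\ref{s:ode}. Section~\ref{s:barrier} introduces the barrier, and
Section~\ref{s:holder} completes the proof of Theorem~\ref{t:main}. The counterexample in
Section~\ref{s:ex} plays no part in these proofs.

\section{Viscosity Solutions and Extremal Operators}\label{s:visc}

Following \cite{cs09,a18}, set
\begin{align*}
 M_\sigma^+u&=\int_{\R^n}\frac{\Lambda(\delta_yu)_+-\lambda(\delta_yu)_-}{|y|^{n+2\sigma}}\,dy,\\
 M_\alpha^+u(t)&=c_\alpha\int_0^\infty
 \frac{\Lambda(u(t)-u(t-h))_+-\lambda(u(t)-u(t-h))_-}{h^{1+\alpha}}\,dh,
\end{align*}
and $M^-u=-M^+(-u)$ in both cases. The operators $M^+$ are subadditive, and the two terms of
\eqref{e:main} lie between the corresponding $M^-u$ and $M^+u$. Since
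$\frac12\le\Gamma(2-\alpha)\le1$,
\begin{equation}\label{e:calpha}
 c_\alpha\ge\alpha_0(1-\alpha),\qquad
 c_\alpha\int_0^\infty\frac{\min\{1,h\}}{h^{1+\alpha}}\,dh\le2 .
\end{equation}

Suppose that $\phi\in C^{2,1}$ satisfies $\phi\ge u$ in $B_\rho(x)\times[t-\rho,t]$, with
equality at $(x,t)$. Let $v_\rho$ equal $\phi$ in this cylinder and $u$ elsewhere. Then $u$
is a \emph{viscosity subsolution} if every such $v_\rho$ satisfies the equation at $(x,t)$
with $\le$ in place of $=$. Supersolutions are defined symmetrically, and a solution is both.

We say that a bounded function $a(t)$ is \emph{touched from above at $t$} if
$h^{-1}(a(t-h)-a(t))$ is bounded above for $h>0$. At such a point $\D a(t)$ and
$M_\alpha^-a(t)$ are defined in $(-\infty,\infty]$. Using a linear $\phi$ and monotone
convergence as $\rho\to0$, we see that $\D a\le g$ in the viscosity sense exactly when
$\D a(t)\le g(t)$ at all such points. The same is true for $M_\alpha^-$, and symmetrically
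for supersolutions.

In Theorem~\ref{t:main} we may divide by a constant and assume that $|u|,|f|\le1$. Fix a
smooth $\psi\ge0$ with $\psi=0$ on $B_1\times[-1,0]$ and $\psi=3$ outside
$B_{3/2}\times(-\frac32,0]$. On $\R^n\times(-\infty,0]$ define
\begin{equation}\label{e:UV}
 U=\max\{u-\psi,-1\},\qquad V=\min\{u+\psi,1\}.
\end{equation}
These functions are continuous, satisfy $-1\le U\le V\le1$, and equal $u$ on
$B_1\times[-1,0]$. Outside $B_{3/2}\times(-\frac32,0]$ we have $U=-1$ and $V=1$.

\begin{lemma}\label{l:loc}
In the viscosity sense, on all of $\R^n\times(-\infty,0]$,
\[
 \D U-M_\sigma^+U\le C,\qquad \D V-M_\sigma^-V\ge-C .
\]
\end{lemma}

\begin{proof}
By \eqref{e:calpha}, $|\D\psi|+|M_\sigma^\pm\psi|\le C$. Hence $u-\psi$ satisfies the first
inequality in $B_2\times(-2,0]$. Near a point where $U>-1$ we have $U=u-\psi$, and
$U\ge u-\psi$ everywhere, so $U$ inherits the inequality there. At a point where $U=-1$,
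every $v_\rho$ has a global minimum, so $\D v_\rho\le0\le M_\sigma^+v_\rho$. The argument for
$V$ is symmetric.
\end{proof}

\section{Comparison in Time}\label{s:comp}

The following is the usual doubling argument; see \cite{cil92}.

\begin{lemma}\label{l:comp}
A kernel satisfying \eqref{e:time} and \eqref{e:cont} is admissible.
\end{lemma}

\begin{proof}
Let $a-b$ have a global maximum at $\bar t$. Subtracting $\eta\min\{|t-\bar t|,1\}$ from $a$
makes the maximum strict and increases $g_1$ by at most $2\Lambda\eta$. Since $\eta>0$ is
arbitrary, we may assume that this has been done. For small $\e$, the function
$a(t)-b(s)-(t-s)^2/\e^2$ then attains its maximum at a point $(t,s)$. By uniform continuity,
$t,s\to\bar t$ and $(t-s)/\e\to0$ as $\e\to0$.

Put $X(h)=a(t)-a(t-h)$ and $Y(h)=b(s-h)-b(s)$. Shifting both variables by $h$ gives
$X+Y\ge0$. Shifting one at a time gives $X,Y\ge-(2|t-s|h+h^2)/\e^2$. As $a,b$ are bounded,
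$X_-+Y_-\le C\min\{1,h/\e\}$ with $C$ independent of $\e$. Thus $a$ is touched from above at
$t$ and $b$ from below at $s$, and
\begin{align*}
 g_1(t)-g_2(s)&\ge\int_0^\infty\big[X(h)k(t,h)+Y(h)k(s,h)\big]\,dh\\
 &\ge-\int_0^\infty(X_-+Y_-)\,|k(t,h)-k(s,h)|\,dh\ge-CH\Big|\frac{t-s}{\e}\Big|^\alpha .
\end{align*}
Let $\e\to0$.
\end{proof}

\section{H\"older Continuity for Functions of Time}\label{s:ode}

We prove the scalar estimate for an ordered pair of functions, since this is the form needed
in Section~\ref{s:holder}.

\begin{lemma}\label{l:time}
There are $\beta\in(0,1)$ and $C$, depending only on $\alpha_0,\lambda,\Lambda$, with the
following property. Let $a\le b$ be continuous on $(-\infty,0]$ and constant on
$(-\infty,-2]$. If $F>0$ and $M_\alpha^-a\le F$, $M_\alpha^+b\ge-F$ in the viscosity sense,
then
\[
 a(t)-b(s)\le CF|t-s|^\beta\qquad\text{for all }t,s\le0 .
\]
\end{lemma}

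\begin{proof}
Let $\beta\le\alpha_0/2$ and $L=4F/(\alpha_0\lambda\beta)$. Suppose that
$a(t)-b(s)-L|t-s|^\beta$ is positive somewhere. Its maximum is attained at some
$(t,s)\in[-2,0]^2$, and $t\ne s$ because $a\le b$. Replacing $(a,b)$ by $(-b,-a)$ if
necessary, we may assume that $r=t-s>0$. Define
\[
 X(h)=\frac{a(t)-a(s-rh)}{Lr^\beta}\quad(h\ge-1),\qquad
 Y(h)=\frac{b(s-rh)-b(s)}{Lr^\beta}\quad(h\ge0).
\]
Maximality in each variable gives the first two of the bounds
\begin{equation}\label{e:XY}
 X(h)\ge1-|h|^\beta,\qquad Y(h)\ge1-(1+h)^\beta,\qquad X+Y\ge1 .
\end{equation}
The third follows from $a\le b$ and the positivity of the maximum. In particular $a$ is
touched from above at $t$ and $b$ from below at $s$. After a change of variables, the two
viscosity inequalities say that both
\begin{equation}\label{e:two}
 \int_{-1}^\infty\frac{\lambda X_+-\Lambda X_-}{(1+h)^{1+\alpha}}\,dh
 \qquad\text{and}\qquad
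 \int_0^\infty\frac{\lambda Y_+-\Lambda Y_-}{h^{1+\alpha}}\,dh
\end{equation}
are at most $Fr^{\alpha-\beta}/(c_\alpha L)$. By \eqref{e:calpha} and $r\le2$, this is at
most $\lambda\beta/(2(1-\alpha))$.

On $(-1,0)$, concavity gives $X\ge1-|h|^\beta\ge\beta(1+h)$. From this and \eqref{e:XY},
\begin{gather*}
 \int_{-1}^0\frac{X_+\,dh}{(1+h)^{1+\alpha}}\ge\frac{\beta}{1-\alpha},\qquad
 \int_{-1}^\infty\frac{X_-\,dh}{(1+h)^{1+\alpha}}
 \le\int_1^\infty\frac{h^\beta-1}{h^{1+\alpha}}\,dh\le C\beta,\\
 \int_0^\infty\frac{Y_-\,dh}{h^{1+\alpha}}
 \le\int_0^\infty\frac{(1+h)^\beta-1}{h^{1+\alpha}}\,dh
 =\frac\beta\alpha\int_0^\infty\frac{(1+h)^{\beta-1}}{h^\alpha}\,dh\le\frac{C\beta}{1-\alpha},
\end{gather*}
with $C$ independent of $\beta$. The bounds on the integrals \eqref{e:two} therefore yield
\[
 \frac{\beta}{1-\alpha}+\int_0^1X_+\,dh\le C\beta,\qquad
 \int_0^1Y_+\,dh\le\frac{C\beta}{1-\alpha}.
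\]
The first inequality controls the right side of the second. Hence
$1\le\int_0^1(X_++Y_+)\,dh\le C\beta$, which is false for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ode}]
Assume that $|u|\le1$ and $F\le1$. Define $U,V$ by \eqref{e:UV}, now with a smooth
$\psi(t)\ge0$ that vanishes on $[-\frac12,0]$ and equals $3$ for $t\le-\frac34$. The proof of
Lemma~\ref{l:loc} gives $M_\alpha^-U\le C$ and $M_\alpha^+V\ge-C$ on $(-\infty,0]$. Apply
Lemma~\ref{l:time} to $U$ and $V$.
\end{proof}

\section{A Barrier}\label{s:barrier}

For $0<\nu<\sigma/2$, $L\ge2$, $x_0\in\R^n$ and $d>0$, let
\[
 \Phi(x)=\frac{Ld^\nu}{2}\Big(\frac12+\frac{2|x-x_0|^2}{d^2}\Big)^{\nu}.
\]
Then $\Phi\ge Ld^\nu/4$ everywhere, and $\Phi=Ld^\nu/2$ on $\partial B_{d/2}(x_0)$. Until
$\nu$ and $L$ are fixed in Lemma~\ref{l:space}, the constants $c,C$ do not depend on them.

\begin{lemma}\label{l:Phi}
We have $M_\sigma^+\Phi\le C\nu Ld^{\nu-2\sigma}$ and
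\begin{equation}\label{e:split}
 L|x-y|^\nu\le\Phi(x)+\Phi(y).
\end{equation}
Equality in \eqref{e:split} implies that $|x-x_0|=|y-x_0|$.
\end{lemma}

\begin{proof}
By scaling we may take $L=d=1$ and $x_0=0$. The function $\Phi$ is radial, with
$|D^2\Phi|\le C\nu$ and $|\nabla\Phi|\le C\nu|x|^{\sigma-1}$. So
$|\delta_y\Phi|\le C\nu\min\{|y|^2,|y|^\sigma\}$, which gives the first claim. Next,
\[
 |x-y|^2\le(|x|+|y|)^2\le\big(\tfrac12+2|x|^2\big)\big(\tfrac12+2|y|^2\big).
\]
Hence $|x-y|^\nu\le2\sqrt{\Phi(x)\Phi(y)}\le\Phi(x)+\Phi(y)$, and equality forces
$\Phi(x)=\Phi(y)$.
\end{proof}

The barrier turns the functions $U,V$ of \eqref{e:UV} into functions of time:
\begin{equation}\label{e:ab}
 a(t)=\max_x\,[U(x,t)-\Phi(x)],\qquad b(t)=\min_y\,[V(y,t)+\Phi(y)].
\end{equation}
Both are continuous, and constant for $t\le-2$. The gaps
\[
 p(z,t)=a(t)+\Phi(z)-U(z,t),\qquad \tilde p(z,t)=V(z,t)+\Phi(z)-b(t)
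\]
are nonnegative, and vanish exactly at the optimal points in \eqref{e:ab}.

\begin{lemma}\label{l:env}
If $a$ is touched from above at $t$ and $p(x,t)=0$, then
\[
 \D a(t)\le C+C\nu Ld^{\nu-2\sigma}-2\lambda\int_{\R^n}\frac{p(z,t)}{|z-x|^{n+2\sigma}}\,dz .
\]
If $b$ is touched from below at $t$ and $\tilde p(x,t)=0$, the same bound holds for
$-\D b(t)$, with $\tilde p$ in place of $p$.
\end{lemma}

\begin{proof}
For some $A$, the function $\phi(z,s)=a(t)+A(t-s)+\Phi(z)$ lies above $U$ for $s\le t$, with
equality at $(x,t)$. Apply Lemma~\ref{l:loc} to the corresponding $v_\rho$. Since
$U(x,t)-U(x,s)\ge a(t)-a(s)$, we have $\liminf_{\rho\to0}\D v_\rho(x,t)\ge\D a(t)$. At time
$t$ we have $v_\rho=a(t)+\Phi-p\,\mathbf 1_{\{|z-x|\ge\rho\}}$, so
\[
 M_\sigma^+v_\rho(x,t)\le M_\sigma^+\Phi(x)
 -2\lambda\int_{|z-x|\ge\rho}\frac{p(z,t)}{|z-x|^{n+2\sigma}}\,dz .
\]
Let $\rho\to0$ and use Lemma~\ref{l:Phi}. The statement for $b$ follows on replacing $U$ by
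$-V$.
\end{proof}

\section{H\"older Continuity}\label{s:holder}

We first compare values at equal times.

\begin{lemma}\label{l:space}
Under the hypotheses of Theorem~\ref{t:main} there are $\nu$ and $L$, depending only on
$n,\sigma,\lambda,\Lambda,\alpha_0$, such that
\[
 U(x,t)-V(y,t)\le L|x-y|^\nu\qquad\text{for all }x,y\in\R^n,\ t\le0 .
\]
\end{lemma}

\begin{proof}
Suppose that $U(x,t)-V(y,t)-L|x-y|^\nu$ is positive somewhere. It is positive only on a
bounded set, so it has a maximum $\Theta>0$ at some $(\bar x,\bar y,\bar t)$. Take
$x_0=(\bar x+\bar y)/2$ and $d=|\bar x-\bar y|$ in the barrier. We have $d>0$ because
$U\le V$, and $d<1$ because $Ld^\nu<2$.

By \eqref{e:split}, $a-b\le\Theta$. Since $\Phi(\bar x)+\Phi(\bar y)=Ld^\nu$, equality holds
at $\bar t$, and $\bar x,\bar y$ are optimal in \eqref{e:ab} at that time. Any other optimal
point at time $\bar t$, paired with $\bar y$ or $\bar x$, also gives equality in
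\eqref{e:split}, and so lies on $\partial B_{d/2}(x_0)$. By compactness, all optimal points
lie in $B=B_d(x_0)$ for $t$ in a neighborhood of $\bar t$.

Let $\chi(t)\in[0,1]$ be continuous, with $\chi(\bar t)=1$ and $\chi=0$ outside this
neighborhood. Lemma~\ref{l:env} gives, in the viscosity sense,
\begin{align*}
 \D a&\le g_1:=C+C\nu Ld^{\nu-2\sigma}-c\,\chi(t)\,d^{-n-2\sigma}\int_Bp(z,t)\,dz,\\
 \D b&\ge g_2:=-C-C\nu Ld^{\nu-2\sigma}+c\,\chi(t)\,d^{-n-2\sigma}\int_B\tilde p(z,t)\,dz .
\end{align*}
If $\K$ is admissible, it follows that $g_2(\bar t)\le g_1(\bar t)$. If instead $u$ is
Lipschitz in $t$, then so are $a$ and $b$, and directly
$g_2(\bar t)\le\D b(\bar t)\le\D a(\bar t)\le g_1(\bar t)$.

On the other hand, at time $\bar t$,
\[
 p+\tilde p=\Theta+2\Phi+V-U\ge Ld^\nu/2 .
\]
Thus $cLd^{\nu-2\sigma}\le C+C\nu Ld^{\nu-2\sigma}$. As $d<1$, this implies $c\le C/L+C\nu$,
which is false for $\nu$ small and $L$ large.
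\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\nu,L$ as in Lemma~\ref{l:space} and $\beta$ as in Lemma~\ref{l:time}. Given distinct
points $(x,t),(y,s)\in B_1\times[-1,0]$, use the barrier with
\[
 x_0=\frac{x+y}2,\qquad d=|x-y|+|t-s|^{\beta/(2\sigma)}\le3 .
\]
Lemma~\ref{l:space} and \eqref{e:split} show that $a\le b$. Discarding the integrals in
Lemma~\ref{l:env} gives $M_\alpha^-a\le Cd^{\nu-2\sigma}$ and
$M_\alpha^+b\ge-Cd^{\nu-2\sigma}$. Since $\Phi(x),\Phi(y)\le Ld^\nu/2$, Lemma~\ref{l:time}
yields
\[
 u(x,t)-u(y,s)\le a(t)-b(s)+Ld^\nu\le Cd^{\nu-2\sigma}|t-s|^\beta+Ld^\nu\le Cd^\nu .
\]
The two points may be exchanged. As $|x-y|\le2$ and $|t-s|\le1$, the theorem follows with
$\kappa=\nu\beta$.
\end{proof}

\section{A Counterexample}\label{s:ex}

We now prove Theorem~\ref{t:ex}. Let $n=1$, $\lambda=1$ and $\alpha=2\sigma<\frac12$, and put
\[
 \Pu^+=M_\sigma^+-M_\alpha^-,\qquad \Pu^-=M_\sigma^--M_\alpha^+ .
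\]
For bounded $w\in C^{0,1/2}(\R^2)$, the functions $\Pu^\pm w$ are defined pointwise and are
continuous. At each point they are the largest and smallest values of
$\int\delta_yw\,K\,dy-\D w$ over kernels obeying \eqref{e:space} and \eqref{e:time}. If
$w_1\le w_2$ with equality at a point, then $\Pu^\pm w_1\le\Pu^\pm w_2$ there. Unless a
period is specified, periodic means $1$-periodic in each variable.

\begin{lemma}\label{l:W}
There are $\alpha,\Lambda,C_0$ such that for every $J\ge1$ some positive periodic Lipschitz
function $W$ satisfies
\[
 \Pu^-W\le C_0,\qquad W(0,0)\le\tfrac43,\qquad
 W(x,t)+W(x+\tfrac12,t+\tfrac12)\ge(\tfrac54)^J .
\]
\end{lemma}

\begin{proof}
Let $\varphi(\xi)=\frac12+2|\sin\pi\xi|$. Its mean is $\bar\varphi=\frac12+\frac4\pi<2$. Fix
$2\bar\varphi<\mu<q<4$, and $\theta>\frac12$ with $q\theta^2<1$. Let $N$ be a large odd
integer, and define $\alpha$ by $N^\alpha=q$. Set
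\[
 P_l(\xi)=\prod_{i=1}^l\varphi(N^i\xi),\quad W_l=P_l(x)P_l(t),\quad
 W=\sum_{l=0}^JW_l,\quad E=\sum_{l=0}^Jq^lW_l .
\]
The last two claims follow from $W_l(0,0)=4^{-l}$ and
$\varphi(\xi)\varphi(\xi+\frac12)\ge\frac54$. To prove the first, we choose suitable kernels
at a given point $(x,t)$. Below, $\xi$ stands for $x$ or $t$, the other variable being
frozen, and $c,C$ depend only on $\mu,q,\theta$.

\emph{Step 1: mean oscillation.} Since $\log\varphi$ is Lipschitz,
\begin{equation}\label{e:lip}
 |P_l(\xi+\zeta)-P_l(\xi)|\le CN^l|\zeta|P_l(\xi)\qquad\text{for }|\zeta|\le N^{-l}.
\end{equation}
Put $\omega_j=N^j$ for $j\le0$ and $\omega_j=\mu^j$ for $j>0$, so that
$\sum_{j\in\Z}q^{-j}\omega_j\le C$. We claim that for $i\ge0$,
\begin{equation}\label{e:mean}
 N^i\int_{|\zeta|\le N^{-i}}|W_l(\xi+\zeta)-W_l(\xi)|\,d\zeta\le C\omega_{l-i}W_l(\xi).
\end{equation}
For $l\le i$ this follows from \eqref{e:lip}. For $l>i$, the quotient $P_l/P_i$ has period
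$N^{-i-1}$. Bound each of its factors $\varphi(N^j\xi)$ by the maximum of $\varphi$ on the
interval of length $1/N$ determined by the $(j+1)$st base-$N$ digit of $\xi$. The digits are
independent, so the mean of $P_l/P_i$ is at most
$(\bar\varphi+2\pi/N)^{l-i}\le(\mu/2)^{l-i}$. Also
$P_i(\xi+\zeta)\le CP_i(\xi)\le C2^{l-i}P_l(\xi)$. This proves \eqref{e:mean}.

Now sum over the regions $N^{-i-1}<|\zeta|\le N^{-i}$, and use periodicity for $|\zeta|>1$.
We find that the base kernels $K=|y|^{-1-\alpha}$ and $k=c_\alpha h^{-1-\alpha}$ give
\begin{equation}\label{e:base}
 \int\delta_yW\,K\,dy-\D W\le C_NE,
\end{equation}
with $C_N$ independent of $J$.

\emph{Step 2: jumps that decrease $W$.} Call $j\in\{1,\dots,J\}$ \emph{active} if
$\varphi(N^j\xi)\ge\theta$ for $\xi=x$ or $\xi=t$, and select one such variable. For inactive
$j$ we have $W_j\le\theta^2W_{j-1}$. Hence
\begin{equation}\label{e:active}
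 \sum_{j\text{ active}}q^jW_j\ge(1-q\theta^2)E-1 .
\end{equation}
Let $\tau$ be the distance from $\{\varphi\ge\theta\}$ to $\Z$, and choose a multiple
$h_0\in[\tau/2,\tau]$ of $1/N$. Whenever $\varphi(\eta)\ge\theta$,
\[
 \varphi(\eta+h_0)+\varphi(\eta-h_0)
 =2\varphi(\eta)-4(1-\cos\pi h_0)|\sin\pi\eta|\le(2-c)\varphi(\eta).
\]
For active $j$, take $h^\pm=\pm h_0N^{-j}$ if $\xi=x$. If $\xi=t$, take the backward jumps
$h^-=-h_0N^{-j}$ and $h^+=(h_0-1)N^{-j}$. These shifts leave the factors of $P_l$ with index
$i>j$ unchanged, and by \eqref{e:lip} they change $P_{j-1}$ by a factor $1+O(1/N)$. Therefore
$W_l(\xi+h^\pm)\le CW_l(\xi)$ for all $l$, and for large $N$,
\[
 W_l(\xi+h^+)+W_l(\xi+h^-)\le(2-c)W_l(\xi)\qquad\text{if }l\ge j .
\]
Using \eqref{e:lip} for $l<j$, we get
\[
 T_j:=W(\xi+h^+)+W(\xi+h^-)-2W(\xi)\le-cW_j+C\sum_{l<j}N^{l-j}W_l .
\]
By \eqref{e:active}, $\sum_{j\text{ active}}q^jT_j\le C-cE+CE/N$. Fix $N$ so large that the
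last term is absorbed.

\emph{Step 3: the kernels.} In $T_j$, replace each jump $h^\pm$ by the uniform distribution
on the interval with center $h^\pm$ and radius $N^{-j-m}$. By \eqref{e:mean}, applied at
$\xi+h^\pm$, this changes $\sum q^jT_j$ by at most
\[
 C\sum_{j,l}q^j\omega_{l-j-m}W_l\le Cq^{-m}E .
\]
Fix an integer $m$ so large that the sum is still at most $C-cE$, and that $N^{-m}<h_0$. The
jumps in $x$ remain symmetric and those in $t$ remain backward. With the weights $q^j$, their
total density at $h$ is at most
\[
 C\sum_{j:\,N^j\le2/|h|}q^jN^{j+m}\le CN^m|h|^{-1-\alpha}.
\]
Add a sufficiently large multiple of these densities to the base kernels, so as to cancel the
term $C_NE$ in \eqref{e:base}. This gives $\Pu^-W\le C_0$, with $\Lambda$ and $C_0$
independent of $J$ and of the point.
\end{proof}

\begin{lemma}\label{l:w}
With these $\alpha$ and $\Lambda$, for each $\e>0$ there is a periodic Lipschitz function
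$0\le w\le1$ with $\Pu^-w\le\e$, $\Pu^+w\ge-\e$ and
$w(-\frac12,-\frac12)-w(0,0)\ge\frac12$.
\end{lemma}

\begin{proof}
We use Perron's method. Choose $J$ with $A=(\frac54)^J\ge\max\{6,C_0/\e\}$, and set
\[
 \underline w=\big(1-A^{-1}W(x+\tfrac12,t+\tfrac12)\big)_+,\qquad
 \overline w=\min\{A^{-1}W,1\}.
\]
Then $\underline w\le\overline w$, $\Pu^+\underline w\ge-\e$ and $\Pu^-\overline w\le\e$.
Moreover $\underline w(-\frac12,-\frac12)\ge\frac34$ and $\overline w(0,0)\le\frac14$.

Fix $\ell$ larger than the Lipschitz constants of both functions. Let $\mathcal F$ be the set
of periodic $\ell$-Lipschitz functions $g\ge\underline w$ with $\Pu^-g\le\e$. It contains
$\overline w$, and is closed under minima and, by dominated convergence, under uniform limits.
By the Arzel\`a--Ascoli theorem it has an element $w$ of least mean, which is then its least
element. Since $w(\cdot+z)+\operatorname{Lip}(\underline w)|z|\in\mathcal F$ for all
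$z\in\R^2$, we have $\operatorname{Lip}(w)\le\operatorname{Lip}(\underline w)<\ell$.

Where $w=\underline w$, we have $\Pu^+w\ge\Pu^+\underline w\ge-\e$. Where $w>\underline w$,
we have $\Pu^+w\ge\Pu^-w=\e$. Indeed, if $\Pu^-w<\e$ at such a point, we could subtract a
small periodic bump there and remain in $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Take $w$ from Lemma~\ref{l:w}, let $T=\e^{-1/\alpha}$, and set
\[
 u(x,t)=w(Tx,Tt)+\eta S(x,t),\qquad
 S(x,t)=\sum_{j\ge1}\frac{\cos(j!\,t+x/2)}{\sqrt{j!}} .
\]
The lacunary series $S$ is bounded and belongs to $C^{0,1/2}(\R^2)$. For a small fixed
$\eta\ge0$ we therefore have $|u|\le2$, $\Pu^-u\le2$, $\Pu^+u\ge-2$ and
$u(-\frac1{2T},-\frac1{2T})-u(0,0)\ge\frac14$. As $\e\to0$, these functions are not
equicontinuous at the origin.

Let $-f$ be the point of the interval $[\Pu^-u,\Pu^+u]$ nearest to $0$. Then $f$ is
continuous and $|f|\le2$. Taking at each point a convex combination of the extremal kernels,
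we obtain Borel kernels $K(x,y,t)$ and $k^*(x,t,h)$ for which $u$ solves \eqref{e:main}
pointwise on $\R^2$. The choice $\eta=0$ proves the last assertion of the theorem.

Now let $\eta>0$. We remove the dependence of $k^*$ on $x$. If a test function touches $u$
from above at $(x,t)$, then $S(x,t-h)-S(x,t)\le O(h)$ as $h\downarrow0$, because $w$ is
Lipschitz. Choose $h\in[0,2\pi/j!]$ so that the $j$th cosine equals $1$ at $(x,t-h)$. The
other terms of $S$ change by at most
\[
 h\sum_{i<j}\sqrt{i!}+2\sum_{i>j}\frac1{\sqrt{i!}}=o\Big(\frac1{\sqrt{j!}}\Big).
\]
It follows that $\cos(j!\,t+x/2)\to1$ as $j\to\infty$. For contact from below the limit is
$-1$. In both cases $e^{2\mathrm i\,j!\,t}\to e^{-\mathrm ix}$.

Let $Z$ be the Borel set of times for which $e^{2\mathrm i\,j!\,t}$ converges, and write the
limit as $e^{-\mathrm ix(t)}$ with $x(t)\in[-\pi,\pi)$. We have shown that every contact
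point with $|x|<2$ has the form $(x(t),t)$ with $t\in Z$. The set $Z$ is null, since the
functions $e^{2\mathrm i\,j!\,t}$ have modulus one and tend weakly to zero.

If $t+h\Z$ meets $Z$ in exactly one point $t'$, define $k(t,h)=k^*(x(t'),t',h)$. Otherwise
define $k(t,h)=c_\alpha h^{-1-\alpha}$. This kernel satisfies \eqref{e:time}, and
$k(t+h,h)=k(t,h)$, which is \eqref{e:sym}. Because $Z$ is null, for each $t\in Z$ we have
$k(t,h)=k^*(x(t),t,h)$ for almost every $h$. So \eqref{e:main} holds with the kernel $k$ at
every contact point in $B_2\times[-2,0]$, and $u$ is a viscosity solution there.
\end{proof}

\end{document}
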